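\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defnword}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\LP}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator*{\csum}{\#}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\numer}{numer}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\AH}{AH}

\title[Signatures and small rational cohomology rings]{Signatures of smooth manifolds with small rational cohomology ring}
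\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which signatures can a closed smooth manifold have when its rational cohomology ring is small? Fowler and Su showed that the dimension of a rational projective plane has at most two nonzero binary digits. We extend this constraint to arbitrary closed oriented smooth manifolds and prove the converse of the extension.

For $n,r\geq 2$, there is a $4n$-manifold with signature $\sigma$ and rational cup length at most $r$ if and only if $n$ has at most $r+\nu_2(\sigma)$ nonzero binary digits. The digit conditions of Fowler and Su for projective planes and for $E_8$ manifolds become necessary and sufficient after connected sum with $O(\sqrt n\log n)$ products of two spheres. We also determine the sets of degrees which can carry the rational cohomology of a manifold with odd Euler characteristic. If there are $b$ such degrees, the dimension has $O(\log^2 b)$ nonzero binary digits, and this order is attained.
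\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Call a $1$-connected rational Poincar\'e duality algebra \defnword{realizable} if it is the rational cohomology ring of a simply-connected closed smooth manifold. In dimension $4n\geq 8$, rational surgery (\cite{Barge}, \cite{Sullivan}) turns realizability into a problem about Pontryagin numbers, in which the Hirzebruch signature formula is the main constraint. Throughout, manifolds are closed, oriented and smooth unless stated otherwise. We write $\wt(n)$ for the number of nonzero binary digits of $n$ and $\nu_p$ for the $p$-adic valuation, with $\nu_p(0)=\infty$.

The smallest algebra with nonzero signature is $\Q[x]/\langle x^3\rangle$, and the manifolds which realize it are the \defnword{rational projective planes}. Su \cite{Su} found one in dimension $32$ and showed that, above dimension $4$, the dimension is a multiple of $8$. Fowler and Su \cite{FS} proved that the dimension $4n$ satisfies $\wt(n)\leq 2$. They also proved that $\wt(n)\leq 5$ if Milnor's topological $E_8$ manifold of dimension $4n$ has the rational homotopy type of a smooth manifold. Kennard and Su \cite{KS} reduced the existence of a rational projective plane to one quadratic congruence, found examples in dimensions $128$ and $256$, and used irregular primes to exclude infinitely many dimensions with $\wt(n)\leq 2$. They also report independent work of Kreck and Zagier.

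These arguments depend on there being only two nonzero Pontryagin numbers. Closed formulas for all the coefficients in the signature formula were given by Berglund and Bergstr\"om \cite{BB}, and Li and Lin \cite{LL} used similar formulas to give a condition for a stably almost complex manifold to have even signature. We find the form which the digit condition takes for an arbitrary manifold, and we show that it is sharp.

\subsection*{Main results}

The \defnword{rational cup length} of a manifold is the largest number of rational cohomology classes of positive degree with nonzero product. Section~\ref{section:two-adic} proves the necessity in the following theorem, and Sections~\ref{section:surgery} to~\ref{section:stable} prove the sufficiency.

\begin{maintheorem}\label{maintheorem:cup}
Let $n,r\geq 2$ and $\sigma\in\Z$. There is a $4n$-manifold with signature $\sigma$ and rational cup length at most $r$ if and only if
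\[
\wt(n)\leq r+\nu_2(\sigma).
\]
It can then be chosen simply-connected with middle Betti number $|\sigma|$.
\end{maintheorem}

The two digit bounds of \cite{FS} follow by taking $r=2$ and $\sigma=1$ or $8$. For $r=2$ we can also prescribe the ring. Let $\A_\sigma$ be the Poincar\'e duality algebra concentrated in degrees $0$, $2n$, $4n$ whose intersection form is the sum of $|\sigma|$ copies of $\langle 1\rangle$ or of $\langle -1\rangle$, according to the sign of $\sigma$. Thus $\A_1=\Q[x]/\langle x^3\rangle$, and $\A_8$ is the rational cohomology ring of the $E_8$ manifold. In Section~\ref{section:stable} we prove the following.

\begin{maintheorem}\label{maintheorem:stable}
Let $n\geq 2$ and $\sigma\neq 0$. The connected sum
\[
\A_\sigma\ \#\csum_{0<i<n/2}H^*(S^{4i}\times S^{4n-4i};\Q)
\]
is realizable if and only if $\wt(n)\leq 2+\nu_2(\sigma)$. In that case $O(\sqrt n\log n)$ suitably chosen summands already suffice, with an absolute implied constant.
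\end{maintheorem}

So every dimension allowed by Fowler and Su, including those excluded in \cite{KS}, contains a manifold with the Betti numbers of $\HP^n$ and the cup length of a projective plane. The proof rests on a statement about Bernoulli numbers (Theorem~\ref{theorem:bernoulli}), which shows that all obstructions at odd primes disappear after this stabilization.

In Section~\ref{section:betti} we replace the three degrees of a projective plane by an arbitrary set of degrees.

\begin{maintheorem}\label{maintheorem:degrees}
Let $n\geq 2$, and let $D$ be a set of integers containing $2n$. There is a $4n$-manifold $M$ with odd Euler characteristic and with $H^j(M;\Q)=0$ for all $j\notin D$ if and only if there are positive integers $k_1,\dots,k_m$, not necessarily distinct, such that
\[
n=\sum_l 2^{\wt(k_l)-1}k_l
\]
and $4\sum_l c_lk_l\in D$ for all integers $0\leq c_l\leq 2^{\wt(k_l)-1}$.
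\end{maintheorem}

For instance, total Betti number five requires that $\wt(n)\leq 2$, or that $\wt(n)=3$ and $4$ divides $n$. In general the criterion gives the following bound.

\begin{maintheorem}\label{maintheorem:log}
If a $4n$-manifold has odd Euler characteristic and at most $b$ nonzero Betti numbers, then $\wt(n)\leq 4\log_2^2(2b)$. For arbitrarily large $b$ there are such manifolds with $\wt(n)\geq\frac14\log_2^2(2b)$.
\end{maintheorem}

We do not determine the best constant in Theorem~\ref{maintheorem:log}. Nor do we decide any of the dimensions left open in \cite{KS} for rational projective planes without stabilization, where the answer depends on the prime factors of individual Bernoulli numerators.

\section{The signature and cup products}
\label{section:two-adic}

Give the variable $p_i$ degree $i$. Write $\LP=1+\LP_1+\LP_2+\cdots$ and $\LP_n=\sum_I s_Ip_I$, where $I$ runs over the partitions of $n$. We will use
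\begin{equation}\label{sk}
s_k=\frac{2^{2k}(2^{2k-1}-1)|B_{2k}|}{(2k)!},\qquad \nu_2(s_k)=\wt(k)-1.
\end{equation}
The first formula is classical \cite[\S19]{MS}. The second is the observation of Fowler and Su \cite{FS}; it follows from $\nu_2(B_{2k})=-1$ and $\nu_2((2k)!)=2k-\wt(k)$.

Let $P$ be a series with constant term $1$ in graded variables, and let $u_k$ be the part of $\log P$ of degree $k$. Then
\begin{equation}\label{logL}
\log\LP(P)=\sum_{k\geq 1}s_ku_k.
\end{equation}
Indeed, for $P=1+p_1+p_2+\cdots$, both $u_k$ and the part of $\log\LP$ of degree $k$ are multiples of the $k$-th power sum of the formal roots, and the coefficients of $p_k$ in them are $1$ and $s_k$.

\begin{lemma}\label{lemma:dual}
For each partition $I$ of $n$ there is a $4n$-manifold $N_I$ such that $p_I[N_I]$ is odd and $p_J[N_I]=0$ for $J\neq I$. In particular $\nu_2(s_I)=\nu_2(\sigma(N_I))\geq 0$.
\end{lemma}

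\begin{proof}
The monomial symmetric functions of degree $n$ in the formal roots span the same lattice as the $p_I$. Their values on the products $\CP^{2i_1}\times\dots\times\CP^{2i_r}$ form a triangular matrix with diagonal entries $\prod_l(2i_l+1)$ \cite[\S16]{MS}. So the matrix of Pontryagin numbers of these products has odd determinant, and its adjugate gives the $N_I$ as integral combinations in $\Omega^{SO}_{4n}$.
\end{proof}

A \defnword{decomposition} of $n$ is a finite list of pairs of integers $(k_l,e_l)$, with repetitions allowed, such that
\[
k_l\geq 1,\qquad 0\leq e_l<\wt(k_l),\qquad n=\sum_l 2^{e_l}k_l.
\]
Its \defnword{defect} is $\sum_l(\wt(k_l)-1-e_l)$. Its \defnword{partial sums} are the numbers $\sum_l c_lk_l$ with integers $0\leq c_l\leq 2^{e_l}$.

\begin{proposition}\label{proposition:structure}
The polynomial $\LP_n$ is a $\Z_{(2)}$-linear combination of terms $2^d\prod_l x_l^{2^{e_l}}$, where $(k_l,e_l)$ is a decomposition of $n$ of defect $d$ and $x_l$ is a monomial of degree $k_l$ in the $p_i$.
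\end{proposition}

\begin{proof}
The Artin--Hasse exponential
\[
\AH(z)=\exp\Big(\sum_{i\geq 0}z^{2^i}/2^i\Big)=1+z+\cdots
\]
has coefficients in $\Z_{(2)}$. So does $\LP$, by Lemma~\ref{lemma:dual}. By induction on the degree we can therefore write
\[
1+p_1+p_2+\cdots=\prod_x\AH(a(x)x),\qquad \LP=\prod_x\AH(b(x)x),
\]
where $x$ runs over the nonconstant monomials and $a(x),b(x)\in\Z_{(2)}$.

Fix a monomial $x$ which is not a square. Let $k$ be its degree, and put $w=\wt(k)$, $a_e=a(x^{2^e})$ and $b_e=b(x^{2^e})$. Comparing the coefficients of $x^{2^i}$ in Equation~\eqref{logL} and multiplying by $2^i$ gives
\[
\sum_{e=0}^i2^eb_e^{2^{i-e}}=s_{2^ik}\sum_{e=0}^i2^ea_e^{2^{i-e}}.
\]
The right side is divisible by $2^{w-1}$, by Equation~\eqref{sk}. By induction on $i$, so is $2^ib_i$. Hence $b_ex^{2^e}$ is a $\Z_{(2)}$-multiple of $2^{w-1-e}x^{2^e}$ if $e<w$, and of a power of $x^{2^{w-1}}$ if $e\geq w$. Expanding the product for $\LP$ proves the proposition.
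\end{proof}

\begin{corollary}\label{corollary:necessary}
Let $M$ be a $4n$-manifold with signature $\sigma\neq0$. There are a decomposition $(k_l,e_l)$ of $n$ of defect at most $\nu_2(\sigma)$ and classes $x_l\in H^{4k_l}(M;\Q)$ such that $\prod_lx_l^{2^{e_l}}\neq0$. If $M$ has rational cup length at most $r$, then $\wt(n)\leq r+\nu_2(\sigma)$.
\end{corollary}

\begin{proof}
Evaluate Proposition~\ref{proposition:structure} on $[M]$. Pontryagin numbers are integers, so some term with $d\leq\nu_2(\sigma)$ has a nonzero value. For this term $\sum_l2^{e_l}\leq r$. Since $\wt$ is subadditive,
\[
\wt(n)\leq\sum_l\wt(k_l)=d+\sum_l(e_l+1)\leq d+\sum_l2^{e_l}\leq\nu_2(\sigma)+r.\qedhere
\]
\end{proof}

Conversely, every decomposition is reflected in a coefficient of $\LP_n$.

\begin{proposition}\label{proposition:converse}
Given a decomposition of $n$ of defect $d$, there is a partition $I$ of $n$ with at most $\sum_l2^{e_l}$ parts such that $\nu_2(s_I)\leq d$ and every sum of parts of $I$ is a partial sum of the decomposition.
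\end{proposition}

\begin{proof}
Let $z$ be a variable of degree $k$, and let $0\leq e<w=\wt(k)$. By Equations~\eqref{sk} and~\eqref{logL},
\[
\LP(\AH(z))=\exp\Big(\sum_{i\geq0}t_iz^{2^i}\Big),\qquad t_i=\frac{s_{2^ik}}{2^i},\qquad\nu_2(t_i)=w-1-i.
\]
The coefficient of $z^{2^e}$ is $t_e$ plus a sum of nonempty products of factors $t_i^m/m!$ with $i<e$ and $m\geq1$. Such a factor has valuation at least $m(w-e)-(m-1)\geq w-e$. So the coefficient has valuation exactly $w-1-e$.

Now take variables $z_l$ of degree $k_l$ and put $P=\prod_l\AH(z_l)=1+P_1+P_2+\cdots$. By multiplicativity, the coefficient of $Z=\prod_lz_l^{2^{e_l}}$ in $\LP_n(P)=\sum_Is_IP_I$ has valuation $d$. Each $P_I$ has coefficients in $\Z_{(2)}$. Hence $Z$ occurs in some $P_I$ with $\nu_2(s_I)\leq d$. Then $Z$ is a product of monomials whose degrees are the parts of $I$, which gives the remaining assertions.
\end{proof}

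\section{Realizing Pontryagin numbers on connected sums}
\label{section:surgery}

We use the following form of the rational surgery theorem, obtained by applying it to the formal space with cohomology ring $\A$.

\begin{theorem}[Barge \cite{Barge}, Sullivan \cite{Sullivan}]\label{bs}
Let $\A$ be a $1$-connected rational Poincar\'e duality algebra of dimension $4n\geq8$ with fundamental class $\mu$, whose intersection form is a sum of copies of $\langle1\rangle$ and $\langle-1\rangle$. Suppose there are classes $P_i\in\A^{4i}$ and a $4n$-manifold $N$ such that $\sigma(N)=\sigma(\A,\mu)$ and $p_I[N]=\langle P_I,\mu\rangle$ for all partitions $I$ of $n$. Then there is a simply-connected manifold $M$ with $(H^*(M;\Q),[M])\cong(\A,\mu)$.
\end{theorem}

The connected sum of oriented Poincar\'e duality algebras is formed from their direct sum by identifying the units and identifying the top classes of value $1$. Classes of positive degree from different summands have product zero. For $I=(i_1,\dots,i_r)$, put $S_I=S^{4i_1}\times\dots\times S^{4i_r}$.

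\begin{lemma}\label{lemma:realize}
Let $N$ be a $4n$-manifold with signature $\sigma$, where $n\geq2$. Let $\I$ be a set of partitions of $n$ into at least two parts, containing each such partition $I$ with $p_I[N]\neq0$. Then
\[
\A_\sigma\ \#\csum_{I\in\I}H^*(S_I;\Q)
\]
is realizable by a manifold of signature $\sigma$. If $n=2k$ and $p_k^2[N]=\sigma x^2$ for some $x\in\Q$, then $(k,k)$ may be omitted from $\I$.
\end{lemma}

\begin{proof}
The intersection form of $S_I$ is a sum of hyperbolic planes, each isomorphic to $\langle1\rangle\oplus\langle-1\rangle$ over $\Q$. So the connected sum has signature $\sigma$ and a form of the required kind. Let $\eta$ be its top class, and let $y_{I,1},\dots,y_{I,r}$ be the generators of $H^*(S_I;\Q)$, with product $\eta$. For rational numbers $t_I$, let $P_i$ be the part of degree $4i$ of
\[
P=1+\sum_{I\in\I}(t_Iy_{I,1}+y_{I,2}+\dots+y_{I,r})+p_n[N]\,\eta.
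\]
A nonzero product of the $y$'s in the top degree uses the generators of a single $S_I$, each exactly once. Hence, for a partition $J$ with at least two parts, $\langle P_J,\mu\rangle$ is a fixed positive integer times $t_J$ if $J\in\I$, and is zero otherwise. Choose the $t_J$ to match the Pontryagin numbers of $N$, and apply Theorem~\ref{bs}.

For the last statement, add $x(a_1+\dots+a_{|\sigma|})$ to $P$, where the $a_i$ form the diagonal basis of $\A_\sigma^{2n}$. This adds $\sigma x^2$ to $\langle P_k^2,\mu\rangle$ and changes no other number.
\end{proof}

\section{Ruling out obstructions at odd primes}
\label{section:odd}

Fix an odd prime $p$, and put
\[
q=\frac{p-1}{2},\qquad z_i=(1-2^{2i-1})\frac{B_{2i}}{2i}\quad(i\geq1).
\]
Call $i\geq0$ \defnword{good} if $i=0$ or $\nu_p(z_i)\leq0$, and \defnword{bad} otherwise. If $i>0$ is a multiple of $q$, then $\nu_p(B_{2i})=-1$ and $1-2^{2i-1}\equiv1/2\pmod p$, so $i$ is good. For all other $i>0$, the Kummer congruences say that $B_{2i}/2i$ is $p$-integral and that its residue depends only on $i$ modulo $q$. Hence goodness depends only on $i$ modulo $q$, and $i\geq 1$ is good exactly when
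\begin{equation}\label{good}
p\nmid(2^{2i-1}-1)\numer(B_{2i}/4i).
\end{equation}
A \defnword{good splitting} of $n$ is an ordered pair $(i,j)$ of good integers with $i+j=n$.

\begin{theorem}\label{theorem:bernoulli}
Let $p$ be an odd prime and $n\geq1$.
\begin{enumerate}[(i)]
\item There is a good splitting of $n$.
\item If the only good splitting is $(n/2,n/2)$, then $2$ is a square modulo $p$.
\item If $n$ is bad, it has at least $c_0\sqrt n$ good splittings, where $c_0>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

Part (i) is related to Harder's theorem that the denominator of an Eisenstein class for $\mathrm{SL}_2(\Z)$ is the numerator of a zeta value; see Bekki and Sakamoto \cite{BS}. From that work we borrow the plan of using sublattices of index $p$ to reach products of $p$-adic $L$-values, and then bounding the index of irregularity. We must also handle the factors $1-2^{2i-1}$, and we give a direct proof.

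Fix an embedding of the field of $(p-1)$-st roots of unity in $\Q_p$, and let $\omega$ be the Teichm\"uller character. The generalized Bernoulli numbers satisfy
\begin{equation}\label{kummer}
\frac{B_{m,\omega^{2i-m}}}{m}\equiv\frac{B_{2i}}{2i}\pmod p\qquad(0<i<q,\ m\geq1\text{ odd}),
\end{equation}
by \cite[Theorem 5.11 and Corollary 5.13]{Washington}. The class number estimate in the next proof is due to Mets\"ankyl\"a \cite{Metsankyla}.

\begin{lemma}\label{lemma:half}
The number $t$ of bad residues modulo $q$ satisfies $q-2t\geq\frac14q\log_p6>0$.
\end{lemma}

\begin{proof}
For $p=3$ and $p=5$ we have $t=0$, since $z_1=-1/12$. Let $p\geq7$. Let $t_1$ and $t_2$ count the $i$ with $0<i<q$ for which $p$ divides $2^{2i-1}-1$ and $B_{2i}$, respectively. Then $t\leq t_1+t_2$.

Let $d$ be the order of $2$ modulo $p$. If $d$ is even, then $t_1=0$. If $d$ is odd, then $d$ divides $q$ and $t_1\leq q/d$. Since $p<2^d$, in both cases $p^{t_1}\leq2^q$.

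The relative class number of the $p$-th cyclotomic field is the positive integer
\[
h^-=2p\prod_{\chi\text{ odd}}\left(-\tfrac12B_{1,\chi}\right),\qquad B_{1,\chi}=\sum_{a=1}^{p-1}\chi(a)\left(\frac ap-\frac12\right)
\]
\cite[Theorem 4.17]{Washington}. As $pB_{1,\omega^{-1}}\in\Z_p$, Equation~\eqref{kummer} shows that $p^{t_2}$ divides $h^-$. By Parseval's identity,
\[
\sum_{\chi\text{ odd}}|B_{1,\chi}|^2\leq(p-1)\sum_{a=1}^{p-1}\left(\frac ap-\frac12\right)^2=\frac{(p-1)^2(p-2)}{12p}<\frac{qp}{6}.
\]
There are $q$ odd characters, so the inequality of arithmetic and geometric means gives $h^-<2p(p/24)^{q/2}$. Therefore $p^{2t}<4p^2(p/6)^q$, that is,
\[
q-2t>q\log_p6-\log_p(4p^2).
\]
For $q\geq3$ we have $6^q\geq4(2q+1)^2$, so $q-2t\geq1$. Also $\log_p(4p^2)<3$. Hence $4(q-2t)\geq(q-2t)+3>q\log_p6$.
\end{proof}

The lemma gives good $i$ and $j$ with $i+j\equiv n\pmod q$. To turn this congruence into an equality, we use the functions
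\begin{align*}
g(x)&=\frac1{2\sinh x}=\sum_{a>0\text{ odd}}e^{-ax}=\frac1{2x}+\sum_{i\geq1}z_i\frac{x^{2i-1}}{(2i-1)!},\\
f(x)&=\frac{\coth x}2=\frac12+\sum_{a>0\text{ even}}e^{-ax}=\frac1{2x}+\sum_{i\geq1}2^{2i-1}\frac{B_{2i}}{2i}\frac{x^{2i-1}}{(2i-1)!}.
\end{align*}
Here the exponential sums converge for $x>0$, and the last expressions are the Laurent expansions at $0$.

Suppose $0<n<q$. Let $F(x,y)$ and $H(x,y)$ be the homogeneous parts of degree $2n-2$ of $g(x)g(y)$ and $g(x)f(y)$. Since $2n\leq p-3$, these are Laurent polynomials with $p$-integral coefficients. The monomial $x^{2i-1}y^{2j-1}$ occurs in $F$ modulo $p$ exactly when $(i,j)$ is a good splitting of $n$. The identity $g(x)(f(y)-f(x+y))=g(y)g(x+y)$ gives
\begin{equation}\label{three}
H(x,y)-H(x,x+y)=F(y,x+y).
\end{equation}

\begin{lemma}\label{lemma:descent}
Suppose that $0<n<q$ and that $n$ has no good splitting. If $n<i<q$ and $j=n+q-i$, then $i$ or $j$ is bad.
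\end{lemma}

\begin{proof}
We have $F\equiv0\pmod p$, and in particular $p$ divides $z_n$. By Equation~\eqref{three}, the reduction of $H(1,y)$ modulo $p$ is invariant under $y\mapsto y+1$. Its only possible finite pole is $y=0$, so it has none. It is then an invariant polynomial of degree less than $p$, hence constant. It is also odd, so $H\equiv0\pmod p$.

For $1\leq c\leq p-1$, put
\[
\Lambda_c=\{(a,b)\in\Z^2:b\equiv ca\pmod p\},\qquad G_c(x,y)=\sum_{\substack{(a,b)\in\Lambda_c\\a,b>0\text{ odd}}}e^{-ax-by}.
\]
Take the convex hull of the nonzero points of $\Lambda_c$ in the closed positive quadrant. Let $v_0=(p,0),v_1,\dots,v_m=(0,p)$ be the consecutive points of $\Lambda_c$ on its bounded edges. The triangle with vertices $0,v_l,v_{l+1}$ contains no other point of $\Lambda_c$, so $v_l,v_{l+1}$ is a basis of $\Lambda_c$ and has determinant $p$. It follows that $m\geq2$, and that $v_1\equiv(c^{-1},1)$ and $v_{m-1}\equiv(1,c)$ modulo $p$. The points $v_1,\dots,v_{m-1}$ lie in the triangle with vertices $0,v_0,v_m$ and are not its vertices, so they are nonzero modulo $p$. We identify $(a,b)$ with the linear form $ax+by$.

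Since $p$ is odd, $v_l,v_{l+1}$ is a basis of $\Z^2$ modulo $2$. So $\alpha v_l+\beta v_{l+1}$ has both coordinates odd exactly when $(\alpha,\beta)$ lies in one particular nonzero class modulo $2$. Count the points on a boundary ray of a cone with weight $1/2$. Then the cone spanned by $v_l$ and $v_{l+1}$ contributes one of
\[
g(v_l)g(v_{l+1}),\qquad g(v_l)f(v_{l+1}),\qquad f(v_l)g(v_{l+1}),
\]
according as this class is $(1,1)$, $(1,0)$ or $(0,1)$. No point on an axis has both coordinates odd. Hence $G_c$ is the sum of these contributions, the first of them has the factor $g(v_1)$, and the last has the factor $g(v_{m-1})$.

Let $R$ be the localization of $\Z_p[x,y]$ at the prime ideal $(p)$. The forms $v_1,\dots,v_{m-1}$ are units in $R$, and all coefficients of $F$ and $H$ are divisible by $p$. So all terms in the part of $G_c$ of degree $2n-2$ lie in $pR$, except possibly the two with denominator $v_0=px$ or $v_m=py$. This part is therefore congruent modulo $pR$ to
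\begin{equation}\label{ends}
\kappa\left(\frac{(c^{-1}x+y)^{2n-1}}x+\frac{(x+cy)^{2n-1}}y\right),\qquad\kappa=\frac{z_n}{2p\,(2n-1)!}\in\Z_p.
\end{equation}

Now let $\chi=\omega^{1-2i}=\omega^{2j-(2n-1)}$. A pair $(a,b)$ with $p\nmid ab$ lies in $\Lambda_c$ only for $c\equiv b/a$. Any other pair lies in all the $\Lambda_c$ or in none. Since $\chi$ is nontrivial,
\[
\sum_c\chi(c)G_c(x,y)=g_{\bar\chi}(x)\,g_\chi(y),
\]
where
\[
g_\chi(y)=\sum_{b>0\text{ odd}}\chi(b)e^{-by}=-\sum_{s\geq0}(1-2^s\chi(2))\frac{B_{s+1,\chi}}{s+1}\frac{(-y)^s}{s!}.
\]
By Equation~\eqref{kummer}, the coefficient of $x^0y^{2n-2}$ in $g_{\bar\chi}(x)g_\chi(y)$ is congruent to $z_iz_j/(2n-2)!$ modulo $p$. By Gauss's lemma, a Laurent polynomial which lies in $pR$ has all its coefficients in $p\Z_p$. So \eqref{ends} gives
\[
\frac{z_iz_j}{(2n-2)!}\equiv\kappa\sum_{c=1}^{p-1}\left((2n-1)c^{-2i}+c^{2n-2i}\right)\pmod p.
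\]
Neither $2i$ nor $2i-2n$ is divisible by $p-1$, so the sum vanishes modulo $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:bernoulli}]
By Lemma~\ref{lemma:half}, there are at least $q-2t>0$ residues $i$ modulo $q$ such that $i$ and $n-i$ are both good.

Suppose $n\geq q$, so that $p\leq2n+1$. Then the number of good splittings is at least
\[
\left\lfloor\frac nq\right\rfloor(q-2t)\geq\frac{n\log6}{8\log(2n+1)},
\]
which proves (i) and (iii) in this case. Suppose $n<q$. There are good $i,j$ in $[0,q)$ whose sum is $n$ or $n+q$. If it is $n+q$, then $n<i<q$, and Lemma~\ref{lemma:descent} shows that $n$ has a good splitting. This proves (i).

For (ii), note that if $n\geq q$, then $n-q$ has a good splitting $(i,j)$ with $i\leq j$, and $(i,j+q)$ is a good splitting of $n$ with unequal parts. So under the hypothesis of (ii) we have $n<q$. Modulo $p$, $F$ then has exactly one term, so $F(1,1)$ is a unit at $p$. From $g^2=-f'/2$ we get
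\[
F(1,1)=-\frac{2^{2n-2}}{(2n-2)!}\,\frac{B_{2n}}{2n},
\]
so $B_{2n}/2n$ is a unit. But $n$ is bad, since $(0,n)$ is not a good splitting. Hence $2^{2n-1}\equiv1$, and $2\equiv(2^n)^2\pmod p$.

It remains to prove (iii) for $n<q$. Here $n\geq2$ and $p\geq7$, because $1$ is good. We use the Wronskian method of Brownawell and Masser \cite{BM} and Voloch \cite{Voloch}. Since $g(2y)=f(y)-f(2y)$, we have $F(x,2y)=H(x,y)-H(x,2y)$. With Equation~\eqref{three} this gives
\begin{multline}\label{five}
F(x,2y)-F(x,2x+2y)-F(y,x+y)\\
+F(2y,x+2y)+F(x+2y,2x+2y)=0.
\end{multline}
Work over $\F_p$, and let $T\geq1$ be the number of good splittings. As $n$ is bad, $F$ is a symmetric polynomial with $T$ terms, in which all exponents are odd. So \eqref{five} is a linear relation with nonzero coefficients among $5T$ forms of degree $2n-2$, each a product of powers of two of $x$, $y$, $x+y$, $x+2y$. Choose a term $x^ay^b$ of $F(x,2y)$ with $b\leq n-1$, and a minimal linearly dependent subfamily $u_0,\dots,u_s$ containing it.

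The $u_l$ are not all divisible by $x$. Otherwise they would all come from the first two terms of \eqref{five}, and setting $x=1$ would give $A(y)=B(y+1)$ with $A\neq0$ and $A,B$ odd polynomials of degree less than $p$. This forces $A(y)=A(y+2)$ and hence $A=0$, a contradiction. So the greatest common divisor of the $u_l$ divides $y^b$. Divide by it and substitute $x=1-3y$. The $u_l$ become polynomials in $y$ of a common degree $d\geq n-1$, without a common zero, whose zeros lie in $\{0,1,1/2,1/3\}$.

Any $s$ of the $u_l$ form a basis of their span, so they have the same Wronskian $W$ up to a nonzero scalar. Computing with a basis of polynomials of distinct degrees, and using $d<p$, we see that $W\neq0$ and $\deg W\leq sd-s(s-1)$. At each of the four points, omit a $u_l$ which does not vanish there. This shows that $W$ vanishes there to order at least $\sum_{l=0}^s\ord(u_l)-\binom s2$. Summing over the four points,
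\[
(s+1)d-2s(s-1)\leq sd-s(s-1).
\]
Thus $n-1\leq d\leq s(s-1)$, and $5T\geq s+1>\sqrt n$.
\end{proof}

\section{Stabilized projective planes and Milnor $E_8$ manifolds}
\label{section:stable}

For each $i\geq1$ there is an almost parallelizable $4i$-manifold $W_i$ whose signature is a power of $2$ times
\[
(2^{2i-1}-1)\numer(|B_{2i}|/4i).
\]
This is the theorem of Milnor and Kervaire \cite{MK}, combined with Adams's computation of the odd part of the image of $J$ \cite{Adams}. Let $W_0$ be a point. The only nonzero rational Pontryagin class of $W_i$ in positive degree is $p_i$. So all Pontryagin numbers of $W_i\times W_j$ vanish, except possibly $p_{i+j}$ and $p_ip_j$. By \eqref{good}, its signature is prime to an odd prime $p$ exactly when $(i,j)$ is a good splitting for $p$.

\begin{proof}[Proof of Theorems~\ref{maintheorem:cup} and~\ref{maintheorem:stable}]
In both theorems, necessity follows from Corollary~\ref{corollary:necessary}. If $\sigma=0$, the sphere proves Theorem~\ref{maintheorem:cup}. So assume that $\sigma\neq0$ and $\wt(n)\leq r+\nu_2(\sigma)$, with $r=2$ in the case of Theorem~\ref{maintheorem:stable}.

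Divide the powers of $2$ in the binary expansion of $n$ into $m=\min(r,\wt(n))$ nonempty groups, with sums $k_1,\dots,k_m$. The pairs $(k_l,0)$ form a decomposition of defect $\wt(n)-m\leq\nu_2(\sigma)$. By Proposition~\ref{proposition:converse} and Lemma~\ref{lemma:dual}, there is a partition $I_0$ with at most $r$ parts such that
\[
\nu_2(\sigma(N_{I_0}))\leq\nu_2(\sigma).
\]
Every sum of parts of $I_0$ is divisible by $2^{\nu_2(n)}$, so none equals $n/2$.

Let $\Gamma\subset\Omega^{SO}_{4n}$ be the subgroup on which $p_I$ vanishes for all $I\neq I_0$ with at least three parts. Define
\[
\theta:\Gamma\to\Z^2,\qquad\theta(N)=\left(\sigma(N),\,p_{n/2}^2[N]\right),
\]
where the second coordinate is $0$ if $n$ is odd. We claim that for each prime $p$ there is $x_p\in\Z_p$ with
\begin{equation}\label{local}
(\sigma,\sigma x_p^2)\in\theta(\Gamma)\otimes\Z_p.
\end{equation}
For $p=2$, use $N_{I_0}$ and $x_2=0$. If $p$ is odd and there is a good splitting $(i,j)$ with $i\neq j$, use $W_i\times W_j$ and $x_p=0$. Otherwise, Theorem~\ref{theorem:bernoulli} shows that $n=2k$, that $k$ is good, and that $2$ has a square root in $\Z_p$. Since
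\[
\theta(W_k\times W_k)=\left(\sigma(W_k)^2,\ 2\,p_k[W_k]^2\right),
\]
we may take $x_p=\sqrt2\,p_k[W_k]/\sigma(W_k)$. This proves the claim.

If $n$ is odd, \eqref{local} shows that $(\sigma,0)\in\theta(\Gamma)$. If $n=2k$, the vectors $\theta(N_{(n)})$ and $\theta(N_{(k,k)})$ are independent, so $\theta(\Gamma)$ has finite index $e$ in $\Z^2$. Choose an integer $x$ with $x\equiv x_p\pmod{p^{\nu_p(e)}}$ for every prime $p$ dividing $e$. Then $(\sigma,\sigma x^2)\in\theta(\Gamma)$.

In either case Lemma~\ref{lemma:realize} applies, where $\I$ consists of the partitions $(i,n-i)$ with $0<i<n/2$, together with $I_0$ if it has at least three parts. The resulting manifold has signature $\sigma$ and cup length at most $r$. No $S_I$ with $I\in\I$ has cohomology in degree $2n$, so the middle Betti number is $|\sigma|$. This proves Theorem~\ref{maintheorem:cup}. For $r=2$ the algebra is the one in Theorem~\ref{maintheorem:stable}.

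Finally we reduce the number of summands when $r=2$. We may assume that $n$ is large. Since $\log\numer(|B_{2n}|)=O(n\log n)$, there are $O(n\log n)$ odd primes dividing $\sigma(W_n)$. For each of them $n$ is bad. By Theorem~\ref{theorem:bernoulli}(iii), each fails to divide $\sigma(W_i\times W_{n-i})$ for at least a proportion $c_1/\sqrt n$ of the integers $0<i<n/2$, where $c_1>0$ is absolute. By averaging, for any set of these primes, some $i$ serves in this way for at least a proportion $c_1/\sqrt n$ of the set. Choosing $i$ repeatedly, we serve all the primes with $O(\sqrt n\log n)$ values of $i$.

The greatest common divisor of the signatures of $W_n$, of $N_{I_0}$ and of the chosen products $W_i\times W_{n-i}$ is then a power of $2$ dividing $\sigma$. Some integral combination of these manifolds has signature $\sigma$. Apply Lemma~\ref{lemma:realize} to it, with $\I$ consisting of the chosen $(i,n-i)$, together with $I_0$ if it has two parts.
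\end{proof}

\begin{example}
Dimension $24$ contains no rational projective plane \cite{Su}, but one summand is enough to change this. The odd parts of $\sigma(W_6)$ and $\sigma(W_2\times W_4)$ are $23\cdot89\cdot691$ and $7\cdot127$. The signature of $N_{(2,4)}$ is odd, since $s_{2,4}=s_2s_4-s_6$ has $2$-adic valuation $0$. So a combination of these three manifolds has signature $1$, and $\A_1\,\#\,H^*(S^8\times S^{16};\Q)$ is realizable.
\end{example}

\section{Manifolds with few nonzero Betti numbers}
\label{section:betti}

The Euler characteristic, the total Betti number and the signature of a $4n$-manifold have the same parity. So Theorem~\ref{maintheorem:degrees} is the case $v=0$ of the following.

\begin{theorem}\label{theorem:degrees}
Let $n\geq2$ and $v\geq0$, and let $D$ be a set of integers containing $2n$. There is a $4n$-manifold $M$ with $\nu_2(\sigma(M))\leq v$ and $H^j(M;\Q)=0$ for all $j\notin D$ if and only if $n$ has a decomposition of defect at most $v$ such that $4s\in D$ for each partial sum $s$.
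\end{theorem}

\begin{proof}
Given $M$, take the decomposition and the classes of Corollary~\ref{corollary:necessary}. Each product $\prod_lx_l^{c_l}$ with $0\leq c_l\leq2^{e_l}$ is nonzero, so its degree lies in $D$.

Given a decomposition, take $I$ from Proposition~\ref{proposition:converse}. The signature $\sigma$ of $N_I$ satisfies $\nu_2(\sigma)\leq v$. By Lemma~\ref{lemma:realize}, the algebra $\A_\sigma\,\#\,H^*(S_I;\Q)$, which is $\A_\sigma$ if $I=(n)$, is realizable with signature $\sigma$. It vanishes outside the degree $2n$ and the degrees $4s$ with $s$ a sum of parts of $I$.
\end{proof}

\begin{example}
Consider a decomposition of defect $0$ with at most five partial sums. If some $k_l$ has $\wt(k_l)\geq3$, it is the only term, $\wt(k_l)=3$ and $n=4k_l$. If some $k_l=k$ has $\wt(k)=2$, then $\{0,k,2k\}+\{0,k'\}$ has six elements unless $k'\in\{k,2k\}$, and it follows that $n$ is $2k$ or $4k$. If all the $k_l$ are powers of $2$, then every sum of terms of the binary expansion of $n$ is a partial sum, so $2^{\wt(n)}\leq5$.

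Conversely, we can use the binary expansion of $n$ when $\wt(n)\leq2$, and the single term $k_1=n/4$ when $\wt(n)=3$ and $4$ divides $n$. So these are exactly the $n\geq 2$ for which some $4n$-manifold has odd Euler characteristic and at most five nonzero Betti numbers.
\end{example}

\begin{proof}[Proof of Theorem~\ref{maintheorem:log}]
We first construct the examples. For $w\geq2$, let $k=\sum_{l=0}^{w-1}2^{lw}$, so that $\wt(k)=w$. Apply Theorem~\ref{maintheorem:degrees} to $2^w-1$ copies of $k$. Then
\[
n=2^{w-1}(2^w-1)k=2^{w-1}(2^{w^2}-1),\qquad\wt(n)=w^2.
\]
The partial sums are the multiples of $k$ from $0$ to $n$, and they include $n/2$. There are at most $b=2^{2w-1}$ of them, and $\wt(n)=\frac14\log_2^2(2b)$.

For the upper bound we may assume $n\geq2$. Take the integers $k_l$ of Theorem~\ref{maintheorem:degrees}, and let $w=\max_l\wt(k_l)$, so that $2^{w-1}<b$. Let $a_1,\dots,a_N$ list each $k_l$ exactly $2^{\wt(k_l)-1}$ times, and let $\Sigma_j$ be the set of subset sums of $a_1,\dots,a_j$. Then $|\Sigma_0|=1$ and $|\Sigma_N|\leq b$. Write $\{\cdot\}$ for the fractional part and $\|\cdot\|$ for the distance to the nearest integer. For integers $t\geq1$, put
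\[
\delta_j(t)=2\left\|a_j/2^t\right\|,\qquad\epsilon_j(t)=\sum_{i\leq j}\delta_i(t),\qquad\Phi_j=\sum_{t\geq1}\min(1,\epsilon_j(t)).
\]

We first show that $\wt(n)\leq\Phi_N$. Suppose that $\epsilon_N(t)<1$. We always have $\{k_l/2^t\}\leq1-2^{-\wt(k_l)}$. So if $\{k_l/2^t\}\geq1/2$, the copies of $k_l$ would contribute at least $1$ to $\epsilon_N(t)$. Hence all $\{a_i/2^t\}$ are less than $1/2$, and their sum is $\epsilon_N(t)/2<1/2$. Therefore $\{n/2^t\}<1/2$, and the digit of $2^{t-1}$ in $n$ is zero. Thus each nonzero digit of $n$ contributes $1$ to $\Phi_N$.

Next we bound $\Phi_j-\Phi_{j-1}$. Let $r$ be the number of terms in a longest arithmetic progression of difference $a_j$ in $\Sigma_{j-1}$. Each maximal such progression gains a new term in $\Sigma_j$, so
\[
|\Sigma_j|\geq(1+1/r)|\Sigma_{j-1}|.
\]
Only the $t$ with $\epsilon_{j-1}(t)<1$ contribute to $\Phi_j-\Phi_{j-1}$. For such $t$, the set $\Sigma_{j-1}/2^t$ lies modulo $1$ in an arc of length $\epsilon_{j-1}(t)/2<1/2$. A progression in this arc lifts to a progression of real numbers, so $(r-1)\delta_j(t)\leq\epsilon_{j-1}(t)$. The contribution of $t$ is therefore at most
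\[
\min\big(\delta_j(t),\,1-(r-1)\delta_j(t)\big).
\]

Group the $t$ according to the maximal run of equal binary digits of $a_j$ which contains the digit of $2^{t-1}$. Below the lowest nonzero digit, $\delta_j(t)=0$. There are at most $2w$ other runs, and within each of them $\delta_j(t+1)=\delta_j(t)/2$. In one run, let $\delta$ be the value of $\delta_j(t)$ at the first $t$ with $\epsilon_{j-1}(t)<1$, if there is one. The run contributes at most
\[
\min\big(\delta,\,1-(r-1)\delta\big)+\delta\leq2/r.
\]
This inequality is clear if $\delta\leq1/r$. Otherwise $r\geq2$, and $1-(r-2)\delta\leq2/r$. Since $1/r\leq\log_2(1+1/r)$, we obtain
\[
\Phi_j-\Phi_{j-1}\leq\frac{4w}{r}\leq4w\log_2\frac{|\Sigma_j|}{|\Sigma_{j-1}|}.
\]
Summing over $j$ gives $\wt(n)\leq\Phi_N\leq4w\log_2b\leq4\log_2^2(2b)$.
\end{proof}

\end{document}
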